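\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bG}{\mathsf G}
\newcommand{\bT}{\mathsf T}

\begin{document}

\title{Spacetime tunnels without negative energy in Friedmann space, and their observable effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the necessary and sufficient condition for a tunnel with mouths of any prescribed shape to be traversable, at a given epoch of a flat expanding Friedmann universe, without negative energy: the mean curvature of the mouth must somewhere be smaller than the Hubble rate. We give explicit smooth ringholes, and tunnels of every genus, which in a universe with an event horizon can obey the dominant energy condition from the big bang to the infinite future. The observable effects derived include a sharp lower bound on the redshift of light crossing any tunnel, and the exact lens equation and background temperature profile of the explicit ringholes.
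\end{abstract}

\maketitle

\section{Introduction}

Since the work of Morris and Thorne [1], traversable tunnels have been associated with negative energy, and in asymptotically flat spacetimes topological censorship makes this association a theorem [2,3]. Gonz\'alez-D\'{\i}az [4] asked how wormholes, which have spherical mouths, and ringholes [5], which have toroidal ones, could be embedded in a Friedmann universe and detected there. Taking negative energy as a prerequisite, he argued from a matching of redshifts that the mouths must recede at the Hubble velocity, and he estimated the resulting lensing, temperature jumps and changes of brightness.

It is known that expansion can replace negative energy. Visser and Hochberg [6] found that a conformally expanding throat must then be of the order of the Hubble distance. Spherical examples obeying energy conditions are given in Refs.~[7--10]. The most recent of these uses the sufficient condition $-dH/dt>(\text{throat radius})^{-2}$, which eventually fails for a comoving throat in a universe of dust and cosmological constant. Without spherical symmetry, Kirillov and Savelova [11] obtained torus-like necks from quotients of the open Friedmann model, and left the spatially flat case as a problem. Ida and Hayward [12] estimated from the focusing equation how much negative energy a wormhole needs. We know of no necessary and sufficient condition for mouths of general shape, and of no ringhole that obeys the energy conditions and has an exactly flat Friedmann exterior.

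The present work supplies both. In Sec.~II we obtain the embedding condition, Eq.~(\ref{crit}), with no assumption on the symmetry or topology of the interior (Theorem 1), and construct permanent tunnels of every genus that obey the dominant energy condition (Theorem 2). In Sec.~III we prove a sharp inequality relating the redshift through any tunnel to the shape of its mouth and the negative energy it contains (Theorem 3), and we compute the lensing and temperature effects exactly. Ringholes and wormholes are compared at each step.

Several of the tools are borrowed. The necessity half of Theorem 1 adapts the focusing argument of topological censorship [2,3]. Our metrics are smooth versions of Visser's cut-and-paste construction [13], which was applied to spheres in Friedmann space in Refs.~[14,15]. The throat moves hyperbolically, as a domain wall does [16], and rounding off a doubled boundary while keeping a curvature inequality is a familiar device in Riemannian geometry [17]. Theorem 3 is a Lorentzian relative of the Willmore inequality of Ref.~[18], and its proof is modelled on Wang's comparison argument [19].

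\section{Tunnels of any shape in Friedmann space}

\subsection{\it A necessary condition}

We set $G=c=1$ and take the background
\begin{equation}
ds^2=R^2(\eta)\,(-d\eta^2+d\bx^2),\qquad \cH=\frac{d\ln R}{d\eta}=RH>0 .
\end{equation}
Its density and pressure, including any cosmological constant, are given by $8\pi R^2\rho=3\cH^2$ and $8\pi R^2p=-2\,d\cH/d\eta-\cH^2$. Lengths are comoving, and subscripts $0,1$ on $R$ and $\cH$ refer to times $\eta_0,\eta_1$. The stress tensor is $\bT=\bG/8\pi$, with $\bG$ the Einstein tensor. The null, weak and dominant energy conditions are abbreviated NEC, WEC and DEC.

A {\it mouth} is a compact domain $\Omega\subset\mathbb R^3$ with smooth connected boundary $\Sigma$. We write $\kappa_1,\kappa_2$ for the principal curvatures of $\Sigma$ and $h=\kappa_1+\kappa_2$, so that $h=2/b$ for a sphere of radius $b$. The {\it exterior} of the mouth is the Friedmann region $E=I\times(\mathbb R^3\setminus{\rm int}\,\Omega)$, where $I$ is an open interval of $\eta$. Its boundary $I\times\Sigma$ is the {\it tube} of the mouth.

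A {\it tunnel} is a smooth, connected, globally hyperbolic spacetime that contains the exteriors $E_A,E_B$ of two mouths as disjoint closed subsets. Nothing else is assumed about its interior. The tunnel is {\it open at} $\eta_0$ if a future-directed causal curve leads from $S=\{\eta_0\}\times\Sigma_A$ to $E_B$. Giving each mouth its own exterior serves to discard signals that take the outside route. In all our examples the two mouths can equally be placed in one universe, at any disjoint positions.

We use the following facts about globally hyperbolic spacetimes [20]. The causal future $J^+(S)$ is closed, and its intersection with the causal past of a compact set is compact. A causal curve from $S$ to a point outside the chronological future $I^+(S)$ is a null geodesic normal to $S$, with no focal point before its end. We call such a curve a {\it leading ray}. A leading ray that reaches $E_B$ starts inward, since otherwise it would meet the tube of $A$ after $\eta_0$, at a point of $I^+(S)$.

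Let $k$ be the tangent of an inward normal ray, with affine parameter $\lambda$, and let a dot denote $d/d\lambda$. Let $Y^2$ be the physical area element of the wavefront and $\omega$ the frequency seen by comoving observers, both normalized to 1 on $S$. The Raychaudhuri equation gives
\begin{equation}
\ddot Y\le-4\pi\,\bT(k,k)\,Y . \label{ray}
\end{equation}
In either exterior,
\begin{equation}
\frac{\dot Y}{Y}=\frac{\omega}{R}\left(\cH+\frac{h_f}{2}\right), \label{expn}
\end{equation}
where $h_f$ is the sum of the comoving principal curvatures of the front, positive when it diverges. On $S$ we have $h_f=-h$.

Suppose that both mouths are congruent to $\Omega$, that the tunnel is open at $\eta_0$, and that $h\ge2\cH_0$ everywhere on $\Sigma$. By the compactness just quoted, $J^+(S)$ meets the tube of $B$ at an earliest time $\eta_1$, say at a point $\bx$ with outward normal $\bn$. At time $\eta_1+\delta$, no point of $J^+(S)\cap E_B$ is farther than $\delta$ from $\Omega_B$. For all small $\delta$ the point $\bx+\delta\bn$ attains this distance, so it is not in $I^+(S)$. The curve arriving at $\bx$, continued along $\bn$, is therefore a leading ray.

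At $\eta_1+\delta$ the front of this ray is regular, and it touches from inside the surface parallel to $\Sigma_B$ at distance $\delta$. Hence $h_f>0$ and $\dot Y>0$ there. But $\dot Y\le0$ on $S$, so (\ref{ray}) forces $\bT(k,k)<0$ somewhere. Thus the NEC requires
\begin{equation}
\min_\Sigma h<2\cH_0 . \label{crit}
\end{equation}

\subsection{\it An explicit family of metrics}

Let $r_\Omega$ be the largest radius such that every point of $\Sigma$ is touched by a ball of that radius contained in $\Omega$. Choose $0<r_0\le r_\Omega$, and inside $\Omega$ let $r$ be $r_0$ minus the distance to $\Sigma$. For $0<r\le r_0$ the Euclidean metric is $dr^2+\sigma_r$. The surfaces of constant $r$ have principal curvatures $c_i/r$, where
\begin{equation}
1-c_i=\frac{1-r_0\kappa_i}{1+(r-r_0)\kappa_i}\ge0 . \label{ci}
\end{equation}
For a constant $\eta_*$ put
\begin{equation}
u=\eta_*-\eta=\xi\sinh\chi,\qquad r=\xi\cosh\chi .
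\end{equation}
The Minkowski metric becomes $d\xi^2-\xi^2d\chi^2+\sigma_{\xi\cosh\chi}$. The second fundamental form $K$ of a hypersurface of constant $\xi$ has eigenvalues
\begin{equation}
(k_0,k_1,k_2)=(1,c_1,c_2)/\xi ,
\end{equation}
the first belonging to the timelike direction.

Choose $\xi_1>0$ and an interval $I$ on which $u>0$ and $\xi_1^2+u^2<r_0^2$. For $0<w<\xi_1$ define a smooth even function $\xi(l)$ by $\xi(\pm w)=\xi_1$ and
\begin{equation}
\xi'=\tanh\tan\frac{\pi l}{2w}\quad(|l|<w),\qquad \xi'={\rm sign}\,l\quad(|l|\ge w).
\end{equation}
The property of this profile that we need is
\begin{equation}
\xi''\ge\frac{\pi}{2w}\,\mu,\qquad \mu\equiv1-\xi'^2\ge0 . \label{prof}
\end{equation}
The tunnel metric is
\begin{equation}
g=R^2(\eta_*-\xi\sinh\chi)\,\hat g,\qquad
\hat g=dl^2-\xi^2d\chi^2+\sigma_{\xi\cosh\chi},\qquad \xi=\xi(l). \label{met}
\end{equation}

Outside the {\it throat layer} $|l|<w$ this is exactly the Friedmann metric. At $r=r_0$ it joins smoothly to $E_A$ for $l<0$ and to $E_B$ for $l>0$. On each side the layer moves inward, relative to the Hubble flow, with speed $\tanh\chi$. We have
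\begin{equation}
|d\eta|^2_{\hat g}=-(1+\mu\sinh^2\chi), \label{deta}
\end{equation}
and the interior is compact between any two times in $I$. The slices of constant $\eta$ are therefore Cauchy surfaces. This remains true when both mouths lie in one universe, so no closed timelike curves form.

For a ringhole with radii $a>b$, in the angles of Ref.~[4], we may take $r_0=b$. Then
\begin{equation}
\hat g=dl^2-\xi^2d\chi^2+(a-\xi\cosh\chi\cos\varphi_2)^2d\varphi_1^2+\xi^2\cosh^2\!\chi\,d\varphi_2^2 , \label{ring}
\end{equation}
with $c_2=1$ and $c_1\le b/(a+b)$. At fixed $\eta$ the tori of constant $l$ have least area at $l=0$. For a wormhole of radius $b=r_0$ we have $c_1=c_2=1$.

We now compute the stress tensor. In $\hat g$ the hypersurfaces of constant $l$ have second fundamental form $\xi'K$. The Gauss, Codazzi and Riccati equations must give zero curvature when $\xi'\equiv1$. It follows that the curvature operator of $\hat g$ is diagonal in the frame formed by $\partial_l$ and the eigenvectors of $K$, with sectional curvatures
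\begin{equation}
C_{li}=-\xi''k_i,\qquad C_{ij}=\mu k_ik_j\qquad(i\ne j;\ i,j=0,1,2). \label{sec}
\end{equation}
Let $F$ be a function on Minkowski space, evaluated at $\xi=\xi(l)$, and let semicolons denote its flat Hessian. Its Hessian in $\hat g$ is
\begin{equation}
\nabla_l\nabla_lF=(1-\mu)F_{;\xi\xi}+\xi''\partial_\xi F,\quad
\nabla_l\nabla_iF=\xi'F_{;\xi i},\quad
\nabla_i\nabla_jF=F_{;ij}-\mu K_{ij}\partial_\xi F . \label{hess}
\end{equation}
In particular,
\begin{equation}
\nabla\nabla\eta=\sinh\chi\,(-\xi''dl^2+\mu K). \label{heta}
\end{equation}
The Einstein tensor of $e^{2\phi}\hat g$ is
\begin{equation}
\bG=\hat\bG-2\nabla\nabla\phi+2\,d\phi^2+(2\Box\phi+|d\phi|^2)\,\hat g . \label{conf}
\end{equation}
For $\phi=\ln R$, using (\ref{deta}), this becomes
\begin{equation}
\bT=(1+\mu\sinh^2\chi)\,\bT_F+\tau,\qquad
8\pi\tau=\hat\bG-2\cH\,(\nabla\nabla\eta-\hat g\,\Box\eta). \label{split}
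\end{equation}
Here $\bT_F$ is the perfect fluid $(\rho,p)$ flowing orthogonally to the slices of constant $\eta$. The first term obeys whichever energy conditions the background does.

The tensor $\tau$ is diagonal. Each mixed diagonal component of $\hat\bG$ is minus the sum of the three curvatures (\ref{sec}) that do not involve its direction. Write the density and pressures of $\tau$ as $(\varepsilon,P_l,P_1,P_2)/8\pi R^2\xi^2$, and put
\begin{equation}
\zeta=\xi\xi'',\qquad Q=\cH u,\qquad W=2Q-c_1-c_2 .
\end{equation}
Then (\ref{sec}) and (\ref{heta}) give
\begin{equation}
\begin{aligned}
\varepsilon&=\zeta W+\mu\,[c_1c_2-2Q(c_1+c_2)],\\
\varepsilon+P_l&=W(\zeta+\mu),\\
\varepsilon+P_1&=(1-c_1)\,[\zeta+\mu(2Q-c_2)],\\
\varepsilon+P_2&=(1-c_2)\,[\zeta+\mu(2Q-c_1)] .
\end{aligned} \label{stress}
\end{equation}
As $w\to0$ the layer becomes a shell of surface density $W/4\pi R\xi_1$, which for a sphere agrees with Ref.~[15].

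Suppose that throughout the layer
\begin{equation}
W\ge\delta\,(1+Q) \label{W}
\end{equation}
for some $\delta>0$ independent of $w$. The $c_i$ are bounded there, so $\varepsilon\ge(1+Q)(\delta\zeta-C\mu)$ for a constant $C$. By (\ref{ci}) and (\ref{prof}), all four expressions (\ref{stress}) are nonnegative once $w$ is small.

Suppose also that $Q\ge1$. The coefficient of $\zeta$ is $W$ in $\varepsilon-P_l$, and $W+2Q-1-c_2\ge W$ in $\varepsilon-P_1$, and likewise in $\varepsilon-P_2$. These three differences therefore obey a bound of the same form as $\varepsilon$. Hence {\it under (\ref{W}) a thin enough layer makes $\tau$ obey the WEC, and also the DEC if $Q\ge1$.}

Finally we find the crossing time. Put $y=\int_0^l dl/\xi$ and $\xi_e=\xi_1e^{-y(w)}$. Then $\xi=\xi_ee^{|y|}$ outside the layer, and $\xi_e\to\xi_1$ as $w\to0$. A ray normal to $\Sigma$ going from $A$ to $B$ keeps $y+\chi$ constant. If it enters the first mouth at $u=u_A$, it leaves the second at $u=u_B$, where
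\begin{equation}
(r_0-u_A)(r_0+u_B)=\xi_e^2 . \label{cross}
\end{equation}

\subsection{\it The condition is sufficient}

Assume (\ref{crit}), and that $\rho+p>0$ at $\eta_0$. Condition (\ref{crit}) controls only a small part of $\Sigma$. We handle the rest by raising the expansion rate inside the mouth.

Take a closed disc $D\subset\Sigma$ on which $h<2\cH_0$. Push the rest of $\Sigma$ slightly inward, to obtain a mouth $\tilde\Omega\subset\Omega$ whose boundary $\tilde\Sigma$ meets $\Sigma$ exactly in $D$. The part of $\tilde\Sigma$ where its curvature satisfies $\tilde h\ge2\cH_0$ is a compact subset of ${\rm int}\,\Omega$. So there are smooth functions $f,f_1\ge0$, compactly supported in ${\rm int}\,\Omega$, with $\tilde h<2(\cH_0+f)$ on $\tilde\Sigma$ and $f_1=1$ on the support of $f$. In the background metric replace $\ln R$ by
\begin{equation}
\phi=\ln R+(\eta-\eta_0)f-\tfrac12M(\eta-\eta_0)^2f_1 ,
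\end{equation}
with $M>0$ constant. This leaves the exterior unchanged.

At $\eta_0$, for a causal vector $V=(1,\mathbf v)$, Eq.~(\ref{conf}) gives
\begin{equation}
\bG(V,V)=3(\cH_0+f)^2-4\,\mathbf v\cdot\nabla f+|\mathbf v|^2\left[2Mf_1-2\frac{d\cH}{d\eta}-(\cH_0+f)^2\right].
\end{equation}
Off the support of $f$ this is at least $8\pi R^2(\rho+p|\mathbf v|^2)>0$. On the support it is positive for large $M$, because $4|\mathbf v\cdot\nabla f|\le\cH_0^2+4|\mathbf v|^2|\nabla f|^2/\cH_0^2$. By compactness, the deformed metric obeys the WEC for all $\eta$ near $\eta_0$.

We now repeat the construction (\ref{met}) for $\tilde\Omega$, with $e^\phi$ in place of $R$. We take $r_0<r_{\tilde\Omega}$, so that $c_i<1$. By (\ref{sec}), (\ref{hess}) and (\ref{conf}), the Einstein tensor in the layer is
\begin{equation}
\bG=\frac{1+\xi'}{2}\,\bG_++\frac{1-\xi'}{2}\,\bG_-+\xi''\,\Theta+\mu\,\Xi . \label{dec}
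\end{equation}
Here $\bG_+$ has the components of the deformed Einstein tensor at $\xi=\xi(l)$, and $\bG_-$ is its reflection under $\partial_l\to-\partial_l$. Both are nonnegative on causal vectors. The tensor $\Xi$ is bounded independently of $w$. The tensor $\Theta$ is diagonal, with density $W/\xi$, no pressure along $l$, and density plus tangential pressures equal to $(1-c_i)/\xi$. In $W$ we must now use $Q=-\xi\partial_\xi\phi=u\,\partial_\eta\phi-r\,\partial_r\phi$.

On $\tilde\Sigma$ at $\eta_0$ we have $W=2u_0(\cH_0+f)-r_0\tilde h$, where $u_0=\eta_*-\eta_0$. This is positive if $u_0<r_0$ is chosen close to $r_0$. Put $\xi_*^2=r_0^2-u_0^2$, and fix a small $\delta$ such that $W>0$, and the deformed metric obeys the WEC, for $|\eta-\eta_0|\le\delta$ and $\xi_*-\delta\le\xi\le\xi_*$. On this compact set $\Theta(V,V)$ has a positive lower bound over causal vectors with unit time component. By (\ref{prof}), the last two terms of (\ref{dec}) then have a nonnegative sum on causal vectors when $w$ is small.

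By (\ref{cross}), a normal ray entering through $D$ leaves through the other copy of $D$ after a conformal time $(\xi_*^2-\xi_e^2)/(r_0-u_0)$. This is less than $\delta$ if $\xi_1<\xi_*$ is close to $\xi_*$ and $w$ is small. We take $I=(\eta_0-\delta',\eta_0+\delta)$, with $\delta'<\delta$ so small that $\xi_1^2+u^2<r_0^2$ on $I$. Together with Sec.~II\,A, this proves:

\medskip\noindent
{\bf Theorem 1.} {\it Let $\rho+p>0$ at $\eta_0$, and let $\Omega$ be any mouth. A tunnel with two mouths congruent to $\Omega$, open at $\eta_0$ and obeying the WEC, exists if and only if $\min_\Sigma h<2\cH_0$. When this inequality fails, every such tunnel open at $\eta_0$ violates the NEC.}
\medskip

For a ringhole, $h$ is least on the inner equator, where it equals $1/b-1/(a-b)$. The criterion becomes
\begin{equation}
2\cH_0b>1+\cH_0a-\sqrt{1+\cH_0^2a^2}. \label{rcrit}
\end{equation}
For a wormhole it is $\cH_0b>1$. Thus the threshold for a thin ring, $a\gg b$, is half the Hubble radius, while that for a sphere is the full Hubble radius.

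\subsection{\it Permanent tunnels}

The tunnels just obtained may last only a short time. Assume now that the background obeys the DEC on a finite interval $(\eta_i,\eta_\infty)$, and that $R\to\infty$ as $\eta\to\eta_\infty$. This covers the whole history of a universe of radiation, dust and positive cosmological constant, with $\eta_i$ the big bang. We use the undeformed metric (\ref{met}) with $\eta_*=\eta_\infty$.

Since $\rho+p\ge0$, the function $\eta+1/\cH$ is nondecreasing. Since $\cH$ is unbounded as $\eta\to\eta_\infty$, this function never exceeds $\eta_\infty$. Hence $Q\ge1$ at all times.

Put $u_i=\eta_\infty-\eta_i$ and $u_0=\eta_\infty-\eta_0<u_i$, and suppose that $r_\Omega>u_i^2/u_0$. Choose $r_0$ strictly between these two numbers, and set $\xi_1^2=r_0^2-u_i^2$. By (\ref{ci}), $c_i\le1-\delta$ for some $0<\delta<1$, and so $W\ge2(Q-1)+2\delta\ge\delta(1+Q)$. For small $w$ the DEC therefore holds on the whole interval. (For the round ringhole we may also take $r_0=b$, since then $W\ge2Q-\frac32\ge(1+Q)/4$.) Moreover $\xi_1^2>r_0(r_0-u_0)$. For small $w$, Eq.~(\ref{cross}) then gives $u_B>0$ whenever $u_A\ge u_0$, so these rays get through.

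It remains to examine completeness. Take a future-directed causal geodesic with tangent $V$ and $g(V,V)=-m^2$, and put $\cE=R^2\dot\eta$. The geodesic equation gives
\begin{equation}
\dot\cE=R^2\,\nabla\nabla\eta(V,V)+m^2\cH\,(1+\mu\sinh^2\chi). \label{E}
\end{equation}
Because $c_i\le1$, we have $K(V,V)\le0$ for causal $V$. By (\ref{heta}), the first term in (\ref{E}) is then nonpositive. Since $\chi$ is bounded, it follows that $d\cE^2/d\eta\le C\,dR^2/d\eta$. So $\cE/R$ is bounded toward the future, and $d\lambda\ge{\rm const}\times R\,d\eta$. Finally, $Q\ge1$ implies $R\ge{\rm const}/u$ at late times, so $\lambda\to\infty$ as $\eta\to\eta_\infty$. We have shown:

\medskip\noindent
{\bf Theorem 2.} {\it In such a background, let $\eta_i<\eta_0<\eta_\infty$, and let $\Omega$ be a mouth of any genus with $r_\Omega>(\eta_\infty-\eta_i)^2/(\eta_\infty-\eta_0)$. Then (\ref{met}) gives a tunnel on all of $(\eta_i,\eta_\infty)$ that obeys the DEC, is future complete for timelike and null geodesics, and is open at every epoch up to $\eta_0$.}
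\medskip

If we ask only for a tunnel that starts just before $\eta_0$, it suffices that $b$ exceed the radius $\eta_\infty-\eta_0$ of the event horizon, for ringholes as for wormholes. For a wormhole in de Sitter space this reads $\cH_0b>1$, which by Sec.~II\,A cannot be improved. For the ringhole (\ref{ring}) in de Sitter space we have $Q=1$. The terms of (\ref{stress}) that survive as $w\to0$ then have $\varepsilon>0$, $P_2=-\varepsilon$ and $P_1=P_l=0$. This is the stress tensor of a sheet of ordinary strings wound in the $\varphi_2$ direction.

\section{Observable effects}

\subsection{\it Redshift}

Consider an arbitrary tunnel, whose mouths need not be congruent. Let a flash be emitted from $S$, and suppose that by time $\eta_1$ it has lit the whole of the other mouth, so that $\{\eta_1\}\times\Sigma_B\subset I^+(S)$. Let $U\subset\mathbb R^3$ consist of $\Omega_B$ and of the points of its exterior that lie in $J^+(S)$ at $\eta_1$. The set $U$ contains $\Omega_B$ in its interior, and it is compact because the flash has an earliest time of arrival. Write its volume as $4\pi r_U^3/3$.

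Let $\Gamma\subset\Sigma_A$ be the set of starting points of the leading rays that end in $E_B$ at $\eta_1$. For each such ray, let $z$ be the redshift between comoving observers at its ends, and let
\begin{equation}
\cN=-4\pi R_0\int\bT(k,k)\,Y\,d\lambda
\end{equation}
measure the negative energy that it meets. Let $j$ be the ratio of the final to the initial comoving area element of the front. At the end of the ray $Y=R_1\sqrt j/R_0$ and $\omega=1/(1+z)$. Where the final front is regular, integrating (\ref{ray}) and using (\ref{expn}) gives
\begin{equation}
\sqrt j\,\left(\cH_1+\frac{h_f}{2}\right)\le(1+z)\left(\cH_0-\frac h2+\cN\right). \label{point}
\end{equation}

To eliminate the unknown $j$ and $h_f$, we displace the front by the comoving Hubble radius $L=1/\cH_1$. This is a purely Euclidean operation. If the ray from $q\in\Gamma$ ends at $\bx$ with direction $\bn$, put $\Phi(q)=\bx+L\bn$. The map $\Phi$ extends smoothly to a neighborhood of each point of $\Gamma$.

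Let $\bx'$ be any point at distance $L$ from $U$, and let $\bx$ be a nearest point of $U$. Being on $\partial U$, it is the end of a leading ray. For small $\delta$, the ball of radius $\delta$ about $\bx-\delta\bn$ lies in $U$, while the open ball of radius $L$ about $\bx'$ misses $U$. The two balls are thus tangent at $\bx$, and $\bx'=\bx+L\bn$.

At time $\eta_1-\delta$ the front of this ray is regular. Near $\bx-\delta\bn$ it stays out of the open ball of radius $L+\delta$ about $\bx'$, since otherwise light would come closer than $L$ to $\bx'$ by time $\eta_1$. Its principal curvatures there are therefore at least $-1/(L+\delta)$. So the front is still regular at $\eta_1$, with principal curvatures $\kappa^f_i\ge-1/L$. The Jacobian of $\Phi$ for this ray is then
\begin{equation}
j\,(1+L\kappa_1^f)(1+L\kappa_2^f)\le L^2j\left(\cH_1+\frac{h_f}{2}\right)^2
\le L^2(1+z)^2\left(\cH_0-\frac h2+\cN\right)_+^2 , \label{jac}
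\end{equation}
where the subscript $+$ denotes the positive part. The last step uses (\ref{point}) and $\cH_1+h_f/2\ge0$.

The points $\bx'$ cover the boundary of the $L$-neighborhood of $U$. By the Brunn--Minkowski inequality, this neighborhood has volume at least $4\pi(r_U+L)^3/3$. By the isoperimetric inequality, its boundary has area at least $4\pi(r_U+L)^2$. Integrating (\ref{jac}) and applying the area formula, we obtain:

\medskip\noindent
{\bf Theorem 3.} {\it For every tunnel, and every flash that has lit the whole exit mouth by $\eta_1$,
\begin{equation}
\int_\Gamma(1+z)^2\left(\cH_0-\frac h2+\cN\right)_+^2dA\ \ge\ 4\pi\,(1+\cH_1r_U)^2 , \label{will}
\end{equation}
where $dA$ is the comoving area element of $\Sigma_A$. If the NEC holds, then $\cN\le0$ and $\cN$ may be omitted.}
\medskip

Under the NEC the largest redshift must therefore diverge as the threshold (\ref{crit}) is approached, whatever the shape of the mouth. For spherical mouths of radius $b$ and any interior obeying the NEC,
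\begin{equation}
1+z_{\max}\ge\frac{\cH_1b+1}{\cH_0b-1}.
\end{equation}
For mouths that fail (\ref{crit}), Eq.~(\ref{will}) instead bounds the negative energy from below in terms of the observed redshift.

The inequality is sharp for every $b>1/\cH_0$, in every background with $\rho+p\ge0$. To see this, take the wormhole (\ref{met}) with $r_0=b$ and $1/\cH_0<u_0<b$. Then $W=2(Q-1)>0$ near $\eta_0$, so the WEC holds for small $w$. Let $\xi_e^2\to b^2-u_0^2$, so that we may let $\eta_1\to\eta_0$ and $r_U\to b$. Differentiating (\ref{cross}) gives $1+z\to(b+u_0)/(b-u_0)$. As $u_0\to1/\cH_0$, both sides of (\ref{will}), with $\cN$ omitted, tend to $4\pi(1+\cH_0b)^2$.

\subsection{\it Lensing}

We now take the ringhole (\ref{ring}), with an observer on the axis of mouth $B$. By axial symmetry, every ray received lies in a meridional plane. Such a plane cuts the ring in two discs. Measure the position $\bx$ in the plane from the center of one of them, using corresponding axes at the two mouths. Write
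\[
X=(-u,\bx)=\xi N ,
\]
where $N$ is a unit spacelike vector of three-dimensional Minkowski space. Away from the other disc, the meridional metric is $\hat g=\xi^2(dy^2+dN^2)$. This is conformal to the flat metric $dZ^2$, with $Z=\xi_ee^yN$. Outside the layer,
\begin{equation}
Z=X\quad\text{on side }B,\qquad Z=\xi_e^2\,X/X^2\quad\text{on side }A. \label{inv}
\end{equation}
Rays are straight null lines in $Z$. The tunnel thus acts exactly as an inversion, and the profile of the throat enters only through $\xi_e$.

Let the observation take place at $X_o=(-u_o,\bx_o)$, with $d=|\bx_o|$, and let a comoving source sit at $\bx_s$ outside mouth $A$. Exchanging the roles of the two sides in (\ref{inv}) leaves the source fixed and moves the observation to $\beta X_o$, where $\beta=\xi_e^2/(d^2-u_o^2)$. The past light cone of that event meets the source once, at
\begin{equation}
u_s=\beta u_o+|\bx_s-\beta\bx_o| . \label{lens}
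\end{equation}
The connecting line stays in the chart $Z^2>0$, because $Z^2$ is linear along null lines. By (\ref{inv}), the source is seen in the direction of the point
\begin{equation}
\bx_{\rm image}=\frac{\xi_e^2\,\bx_s}{|\bx_s|^2-u_s^2}. \label{image}
\end{equation}
The image is present provided that $u_s$ falls within the lifetime of the tunnel and the ray misses the throat at the other disc.

A source off the axis therefore has at most two images formed by a single passage, one for each disc, and a source on the axis appears as a ring. This is an exact counterpart of the double images and rings anticipated in Refs.~[4,21]. Both occur in the permanent ringholes with $r_0=b$. Indeed, for a source and an observer at the centers of the two rings, (\ref{lens}) gives $u_s=a-\xi_e^2/(a+u_o)$. Since $\xi_1^2=b^2-u_i^2>b(b-u_i)$, this is less than $u_i$ when $u_o$, $a-b$ and $w$ are small. A small displacement of the source off the axis then breaks the ring into two images.

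For a wormhole, (\ref{lens}) and (\ref{image}) hold for any observer, with three-dimensional vectors, and a single passage gives at most one image.

\subsection{\it Background temperature and surface brightness}

For a photon, $\cE=R\omega$ is constant in Friedmann space. By (\ref{heta}) and (\ref{E}), in every tunnel (\ref{met}) it never increases, and it decreases strictly on each crossing of the layer. Assume that the throat is transparent, and that the background radiation was released outside the layer, at a uniform temperature, at time $u=u_*$. Let $T_0$ be the temperature that would be observed without the tunnel. Liouville's theorem gives
\begin{equation}
\frac{T}{T_0}=\frac{\cE_{\rm observed}}{\cE_{\rm emitted}}<1 \label{cold}
\end{equation}
on every line of sight through the throat, for any genus and any observer. In the same way, the bolometric surface brightness of a comoving source is reduced by the fourth power of the ratio of the values of $\cE$, on top of the usual cosmological dimming.

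For a single meridional passage the ratio can be found exactly. Write the ray as $Z=X_o+s\,(1,\bn)$, normalized so that $\cE=1$ at the observer. Let $\alpha$ be the angle between the line of sight and the direction to the center of the disc. Then
\[
Z^0=s-u_o,\qquad Z^2=d^2-u_o^2+2s\,(u_o+d\cos\alpha).
\]
On side $A$ we have $\eta-\eta_*=\xi_e^2Z^0/Z^2$, and the affine parameter of $\hat g$ obeys $d\hat\lambda=\xi_e^4\,ds/(Z^2)^2$. Evaluating $\cE=d\eta/d\hat\lambda$ there, we find
\begin{equation}
\frac{T(\alpha)}{T_0}=\frac{\xi_e^2}{d^2+u_o^2+2du_o\cos\alpha}. \label{temp}
\end{equation}

For a thin layer, the cold region ends at the rays that meet the throat just at $u_*$. These have $Z^2=\xi_e^2$ at $s=u_o-u_*$. Across this edge the temperature jumps from $T_0$ to the value given by
\begin{equation}
\frac{T_0-T}{T}=\frac{u_*}{u_*-u_o}\,\frac{d^2-u_o^2-\xi_e^2}{\xi_e^2}. \label{jump}
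\end{equation}
The pattern is axially symmetric, like the imprints of moving toroidal mirrors considered in Ref.~[22], but here its sign is fixed. In Ref.~[4] a temperature jump was expected for ringholes only. For the present tunnels, (\ref{temp}) and (\ref{jump}) apply to wormholes as well, with $\alpha$ measured from the center of the mouth.

\section{Visibility and limitations}

The tunnels (\ref{met}) do not deflect or shift any ray that misses the throat layer. For an observer off the axis of a ringhole, the closed formulas of Secs.~III\,B and III\,C hold only in the observer's meridional plane, whereas (\ref{cold}) holds in all directions through the throat.

Any domain with smooth connected boundary that contains a mouth is itself a mouth, so the necessary condition also limits the range of a tunnel. If the NEC holds and the mouths fit inside equal spheres of radius at most $1/\cH_0$, no signal entering one sphere at $\eta_0$ can leave the other. In particular, although (\ref{rcrit}) admits fat ringholes, $a\le2b$, of any size, the small ones carry no signals to distant observers.

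Two questions remain open. First, we have defined the stress tensor through the Einstein equations, and have not derived it from a field theory or studied its stability. Second, Theorem 1 is sharp for traversability at a given epoch, but we have not found the sharp threshold for a permanent ringhole. For a thin ring in de Sitter space our results place it between one half and one Hubble radius.

\section*{References}

\begin{enumerate}
\item[{[1]}] M.~S. Morris and K.~S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\item[{[2]}] J.~L. Friedman, K. Schleich and D.~M. Witt, Phys. Rev. Lett. {\bf 71}, 1486 (1993).
\item[{[3]}] P.~T. Chru\'sciel and G.~J. Galloway, {\it Roads to topological censorship}, arXiv:1906.02151.
\item[{[4]}] P.~F. Gonz\'alez-D\'{\i}az, {\it Observable effects from spacetime tunneling}, arXiv:gr-qc/9708044.
\item[{[5]}] P.~F. Gonz\'alez-D\'{\i}az, Phys. Rev. D {\bf 54}, 6122 (1996).
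\item[{[6]}] M. Visser and D. Hochberg, {\it Geometric wormhole throats}, arXiv:gr-qc/9710001.
\item[{[7]}] S. Kar and D. Sahdev, Phys. Rev. D {\bf 53}, 722 (1996); A. Wang and P.~S. Letelier, arXiv:gr-qc/9506003.
\item[{[8]}] H. Maeda, T. Harada and B.~J. Carr, {\it Cosmological wormholes}, arXiv:0901.1153.
\item[{[9]}] K.~A. Bronnikov, P.~E. Kashargin and S.~V. Sushkov, {\it Possible wormholes in a Friedmann universe}, arXiv:2309.03166.
\item[{[10]}] T. Katsuragawa, S. Nojiri and S.~D. Odintsov, {\it Wormhole spacetimes in an expanding universe: energy conditions and future singularities}, arXiv:2511.03275.
\item[{[11]}] A.~A. Kirillov and E.~P. Savelova, {\it Cosmological wormholes}, arXiv:1512.01450.
\item[{[12]}] D. Ida and S.~A. Hayward, {\it How much negative energy does a wormhole need?}, arXiv:gr-qc/9905033.
\item[{[13]}] M. Visser, Phys. Rev. D {\bf 39}, 3182 (1989).
\item[{[14]}] D. Hochberg and T.~W. Kephart, Phys. Rev. Lett. {\bf 70}, 2665 (1993).
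\item[{[15]}] M. La Camera, {\it On thin-shell wormholes evolving in flat FRW spacetimes}, arXiv:1102.5284.
\item[{[16]}] J. Ipser and P. Sikivie, Phys. Rev. D {\bf 30}, 712 (1984).
\item[{[17]}] M. Gromov and H.~B. Lawson, Ann. Math. {\bf 111}, 209 (1980); P. Miao, Adv. Theor. Math. Phys. {\bf 6}, 1163 (2002).
\item[{[18]}] V. Agostiniani, M. Fogagnolo and L. Mazzieri, Invent. Math. {\bf 222}, 1033 (2020).
\item[{[19]}] X. Wang, Ann. Fac. Sci. Toulouse Math. {\bf 32}, 173 (2023).
\item[{[20]}] B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, New York, 1983), Chaps.~10 and 14; S.~W. Hawking and G.~F.~R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Secs.~4.5 and 6.6.
\item[{[21]}] P.~F. Gonz\'alez-D\'{\i}az, {\it Is the 2008 NASA/ESA double Einstein ring actually a ringhole signature?}, arXiv:1001.3778.
\item[{[22]}] A.~A. Kirillov and E.~P. Savelova, {\it On distortion of the background radiation spectrum by wormholes: kinematic Sunyaev-Zel'dovich effect}, arXiv:1812.11082.
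\end{enumerate}

\end{document}
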